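\documentclass[prl,aps,amsmath,amssymb,twocolumn]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Four-point correlators of the 3D Ising transition from low-lying states:\\ beyond the convergence rate of conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fuzzy sphere and the numerical bootstrap determine the states of a 3D conformal field theory (CFT) reliably only below some scaling dimension $\Lambda$. Summing the conformal blocks of these states gives a four-point correlator with a worst-case error bound of order $3.73^{-\Lambda}$. In this paper, we show that the same data determine the correlator with exponentially higher accuracy. We correct the truncated sum by an explicit integral of its own violation of crossing symmetry, and prove an error bound $O(10^{-\Lambda})$ over the whole Euclidean plane. At $z=\bar z=-1$ the exponent more than doubles, from $5.83^{-\Lambda}$ to $45^{-\Lambda}$. These rates hold for $\langle\sigma\sigma\sigma\sigma\rangle$, $\langle\sigma\sigma\epsilon\epsilon\rangle$ and $\langle\sigma\sigma T_{\mu\nu}T_{\rho\eta}\rangle$, and in any unitary 3D CFT. For collinear points we also find the best exponent that positivity and crossing on the line allow. In the Ising CFT, exact data below $\Lambda=10$ fix $\langle\sigma\sigma\sigma\sigma\rangle$ at $z=\bar z=-1$ to a relative accuracy of $4\times10^{-10}$.
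\end{abstract}

\maketitle

Conformal field theories (CFTs) govern continuous phase transitions, and the 3D Ising transition is the standard interacting example~\cite{RMP}. Symmetry fixes the shape of two- and three-point correlators, so the first function that has to be computed appears at four points. For a scalar primary $\sigma$ of dimension $\Delta$,
\begin{equation}
\langle\sigma(\bm x_1)\sigma(\bm x_2)\sigma(\bm x_3)\sigma(\bm x_4)\rangle=\frac{g(z,\bar z)}{x_{12}^{2\Delta}x_{34}^{2\Delta}},
\end{equation}
where a conformal map has sent the points to $0,z,1,\infty$ in a plane. Permuting the operators gives the crossing equations
\begin{equation}\label{eq:cross}
g(z)=\Big|\frac{z}{1-z}\Big|^{2\Delta}g(1-z)=g\Big(\frac{z}{z-1}\Big),
\end{equation}
in which the argument $\bar z=z^*$ is suppressed.

Han, Hu, Zhu and He~\cite{Han} computed $\langle\sigma\sigma\sigma\sigma\rangle$, $\langle\sigma\sigma\epsilon\epsilon\rangle$ and $\langle\sigma\sigma TT\rangle$ of the Ising CFT with the fuzzy sphere regularization~\cite{Zhu}. Their $g$ agrees with the bootstrap reconstruction~\cite{RSZ} to $0.06\%$ at $z=-1$ and to $0.5\%$ at $z=e^{i\pi/3}$. The method needs imaginary time evolution away from $|z|=1$, misses the singularity at $z=1$ at finite size, and has no error bound. More has since been learned about the low-lying states. Primaries of dimension up to about $8$ have been isolated on the fuzzy sphere, together with operator product expansion (OPE) coefficients~\cite{FFK}. Chang \emph{et al.}~\cite{Chang} obtained all four-point correlators of $\sigma$, $\epsilon$ and $T$ by summing conformal blocks over extremal bootstrap spectra. They found that different bootstrap systems agree well up to dimension about $10$, but disagree on some heavier operators.

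One would therefore like to know how accurately the states below a cutoff $\Lambda$ determine the correlator. The established answer is the OPE convergence bound~\cite{PRER,HR}: up to powers of $\Lambda$, the error is at most $|\rho|^\Lambda$, where $z=4\rho/(1+\rho)^2$. Later work refined the power-law prefactor~\cite{RY}. Crossing symmetry has been used to bound correlators~\cite{Paulos,PZ}, to show that light states dominate them~\cite{KS}, and to approximate them from light data by image sums~\cite{MMN}, Polyakov blocks~\cite{Paulos} or neural networks~\cite{GKNS}. To our knowledge, none of these methods has an error bound with a better exponent.

In this Letter, we give a formula, linear in the low-lying data, whose error exponent is strictly better at every Euclidean point (Table~\ref{tab}). It builds on the familiar fact that a truncated sum violates crossing by exactly the contribution of the omitted states~\cite{HR,Li}. We invert this relation with the quenching method of Carleman, Goluzin and Krylov~\cite{GK}, and iterate between channels as in Schwarz's alternating method. All results are analytic, and no simulation is reported.

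\emph{Fuzzy sphere input.--}On $S^2\times\mathbb R$, the correlator is the expectation value of two $\sigma$ operators in the state $|\sigma\rangle$~\cite{Han}. For $z=re^{i\theta}$ and $r<1$, a complete set of eigenstates gives
\begin{equation}\label{eq:spec}
g=\sum_j|A_j|^2r^{\Delta_j}P_{l_j}(\cos\theta),\qquad
A_j=\frac{\langle j|\sigma|\sigma\rangle}{\langle0|\sigma|\sigma\rangle}.
\end{equation}
Here the operator sits at the north pole, and $|j\rangle$ is the $m=0$ member of a spin-$l_j$ multiplet of dimension $\Delta_j$. On the fuzzy sphere, $\Delta_j$ is estimated by a rescaled energy gap and $A_j$ by a static matrix element of the spin density $n^z$~\cite{Hu}.

We substitute $z=4\rho/(1+\rho)^2$ and write $\rho=e^{-s_1}$, $\bar\rho=e^{-s_2}$, $\bm s=(s_1,s_2)$. The result is the radial expansion
\begin{equation}\label{eq:rad}
g=G(\bm s)=\sum_nc_ne^{-h_ns_1-\bar h_ns_2}.
\end{equation}
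In a unitary CFT, $c_n,h_n,\bar h_n\ge0$, the difference $h_n-\bar h_n$ is an even integer, and the series converges absolutely for $\re s_1,\re s_2>0$~\cite{PRER,HR}. These facts and Eq.~\eqref{eq:cross} are all that we assume about $g$.

Let $G_0$ be the part of Eq.~\eqref{eq:rad} with $E_n\equiv h_n+\bar h_n<\Lambda$. The substitution only raises exponents, so $G_0$ is fixed by the pairs $(\Delta_j,A_j)$ with $\Delta_j<\Lambda$. Equivalently, it follows from the primaries below $\Lambda$ by expanding their blocks. This finite sum is our input.

\emph{Computation scheme.--}In the variable $s$, the map $z\to1-z$ becomes
\begin{equation}
s\to\tilde s=-2\log\tanh(s/4).
\end{equation}
It is an involution of the half-strip $S=\{\re s>0,\ |\im s|<\pi\}$. Its fixed point $\beta_0=\log(3+2\sqrt2)$ corresponds to $z=1/2$. We define the crossed point $\bm s^\times=(\tilde s_1,\tilde s_2)$, with one modification: if the two entries lie on opposite sides of the real axis, we subtract $i\pi$ from the upper one and add $i\pi$ to the lower one. This shift changes no term of Eq.~\eqref{eq:rad}. Continued analytically to $S\times S$, crossing reads
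\begin{equation}\label{eq:cs}
G(\bm s)=\chi(\bm s)G(\bm s^\times),\qquad
\chi=\prod_{i=1,2}\sinh^{-2\Delta}\frac{s_i}{2}.
\end{equation}

Choose a regulator $0<\delta<\beta_0$, and set
\begin{equation}
M=\sinh^{-4\Delta}\frac\delta2>1,\qquad a=2\arccos\Big(\sinh\frac\delta2\Big).
\end{equation}
Through each $\bm s$ with $\re s_1,\re s_2>\delta$ we draw the complex half-plane
\begin{equation}
s_i(\zeta)=\delta+i\im s_i+\zeta(\re s_i-\delta),\quad\re\zeta\ge0 .
\end{equation}
It contains $\bm s$ at $\zeta=1$, and its boundary points $\bm s_t\equiv\bm s(it)$ describe nearly Lorentzian configurations. Let $I$ be the interval of real $t$ on which both entries of $\bm s_t$ have imaginary part in $(-a,a)$. For $t\in I$, both entries of $\bm s_t^\times$ have real part larger than $\delta$. The crossed channel converges faster there, so the crossing violation of $G_0$ measures the missing tail $G-G_0$.

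To carry this information from $I$ to $\zeta=1$, we define exponents by the recursion
\begin{align}
\kappa_0^\delta(\bm s)&=\min(\re s_1,\re s_2)-\delta,\nonumber\\
p_k(\zeta)&=\kappa_0^\delta(\bm s)\,\zeta+\frac1\pi\int_I\frac{\kappa_k^\delta(\bm s_t^\times)}{\zeta-it}\,dt,\label{eq:kappa}\\
\kappa_{k+1}^\delta(\bm s)&=\re p_k(1)=\kappa_0^\delta(\bm s)+\int_Id\mu\,\kappa_k^\delta(\bm s_t^\times),\nonumber
\end{align}
where $d\mu=dt/[\pi(1+t^2)]$. These functions depend neither on the theory nor on $\Lambda$. The improved correlators are
\begin{align}\label{eq:main}
G_{k+1}(\bm s)=G_0(\bm s)+\int_I&d\mu\;e^{\Lambda[p_k(it)-p_k(1)]}\nonumber\\
&\times\big[\chi(\bm s_t)G_k(\bm s_t^\times)-G_0(\bm s_t)\big],
\end{align}
with $p_k(it)$ the boundary value from $\re\zeta>0$. In particular, $G_1$ is the truncated sum plus a weighted integral of its crossing violation. No time evolution of the many-body system is needed.

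\textbf{Theorem 1.} \emph{Let $g_c=g(1/2)=g(-1)$. For all $k\ge0$, $\Lambda>0$ and $\re s_1,\re s_2>\delta$,}
\begin{equation}\label{eq:bound}
|G(\bm s)-G_k(\bm s)|\le g_c\,M^{k+1}e^{-\Lambda\kappa_k^\delta(\bm s)} .
\end{equation}

The proof is in Supplementary Material Sec.~A. We write $\kappa_k$ for the solution of Eq.~\eqref{eq:kappa} at $\delta=0$. As shown there, every exponent below $\kappa_k$ is attained once $\delta$ is small enough.

\begin{table}[b]
\caption{\label{tab}Proved values of $B$ in the truncation error $B^{-\Lambda}$. The first row is the known bound in the best channel, up to powers of $\Lambda$. The two points are the benchmarks of Ref.~\cite{Han}. The last column is normalized as in Eq.~\eqref{eq:uniform}.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $z=-1$ & $z=e^{i\pi/3}$ & all $z$\\ \hline
Block sum~\cite{PRER,RY} & $3+2\sqrt2$ & $2+\sqrt3$ & $2+\sqrt3$\\
Eq.~\eqref{eq:main}, $G_1$ & $45$ & $6$ & $6$\\
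Eq.~\eqref{eq:main}, $G_2$ & $45$ & $10$ & $10$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Collinear correlator.--}We begin with $0<z=\bar z<1$, or $s_1=s_2=\beta>0$, where the constants are simple. For $\Lambda\ge3\Delta$ and $\delta=4\Delta/\Lambda$, Theorem 1 gives (Sec.~B)
\begin{equation}\label{eq:line}
|G-G_1|\le g_c\Big(\frac{e\Lambda}{2\Delta}\Big)^{8\Delta}\big[\rho(z)\rho(1-z)\big]^\Lambda .
\end{equation}
The convergence factors of the two channels thus multiply. At $z=1/2$, which is equivalent to $z=-1$, the relative errors of $G_0$ and $G_1$ are at most $\varepsilon$ and $\varepsilon^2$ respectively, where
\begin{equation}\label{eq:eps}
\varepsilon=\Big(\frac{e\Lambda}{2\Delta}\Big)^{4\Delta}(3-2\sqrt2)^\Lambda .
\end{equation}
When $\varepsilon<1$ this also gives $g_c\le G_0(\beta_0,\beta_0)/(1-\varepsilon)$, so the error bound \eqref{eq:bound} can be evaluated from the input alone.

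For the Ising value $\Delta\approx0.51815$~\cite{Chang} and $\Lambda=8$, we have $\varepsilon<4.2\times10^{-4}$ and $\varepsilon^2<1.8\times10^{-7}$. For $\Lambda=10$ the bounds are $2.0\times10^{-5}$ and $3.8\times10^{-10}$. The asymptotic decay is faster than Eq.~\eqref{eq:line} shows, since $\kappa_1(\beta_0,\beta_0)>\log45$.

Further iterations reach the limit of what can be known on the line. By a \emph{collinear solution} we mean a convergent Laplace transform $Z(\beta)=\int e^{-\beta E}d\nu(E)$, $\beta>0$, of a positive measure on $[0,\infty)$ with unit mass at $0$, such that
\begin{equation}\label{eq:1d}
Z(\beta)=\sinh^{-4\Delta}(\beta/2)\,Z(\tilde\beta).
\end{equation}
The function $G(\beta,\beta)$ is an example. Our recursion preserves $s_1=s_2$, so Theorem 1 applies to every collinear solution, with $g_c=Z(\beta_0)$.

\textbf{Theorem 2.} \emph{The exponents $\kappa_k(\beta,\beta)$ increase to a limit $\kappa_*(\beta)$, and $\kappa_*-\kappa_k\le\pi^2/2^{k+1}$ for $k\ge1$. If $\Delta\ge1/2$, then for each $\Lambda>0$ there are collinear solutions $Z_\pm$ whose measures agree on $[0,\Lambda)$, with $Z_\pm(\beta_0)$ bounded uniformly in $\Lambda$, such that}
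\begin{equation}
Z_+(\beta)-Z_-(\beta)=C(\beta,\Delta)\,e^{-\Lambda\kappa_*(\beta)},\qquad C>0 .
\end{equation}

The two solutions supply identical input to any method, linear or not. Hence no method valid for all collinear solutions has an exponent above $\kappa_*$, while Eq.~\eqref{eq:main} attains every exponent below it. The construction is in Sec.~C. The solutions $Z_\pm$ have continuous spectra and need not come from 3D CFTs.

\emph{General four-point correlator.--}By Eq.~\eqref{eq:cross} and $z\leftrightarrow\bar z$, it suffices to treat the region $|z|\le|1-z|\le1$, $\im z\ge0$. With $\rho=e^{-\beta+i\varphi}$, this region is
\begin{equation}
\mathcal F=\{0\le\varphi\le\pi/2,\ \cosh\beta\ge2+\cos\varphi\}.
\end{equation}
The block exponent $\beta$ is smallest at $z=e^{i\pi/3}$, where it equals $\beta_1=\log(2+\sqrt3)$. One iteration gives (Sec.~B)
\begin{equation}\label{eq:q}
\kappa_1=\beta+q(\beta,\varphi),\quad
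q=\frac2\pi\int_0^{\pi-\varphi}\frac{\arctan(\alpha/\beta)}{\sin\frac{\alpha+\varphi}{2}}\,d\alpha ,
\end{equation}
which exceeds $\beta$ everywhere. A second iteration gives
\begin{equation}\label{eq:k2}
\kappa_2\ge\beta+q(\beta,\varphi)+q(\beta,\pi-\varphi)>\beta_1+1 ,
\end{equation}
and $e^{\beta_1+1}=e(2+\sqrt3)>10$. Let $g_k$ equal $G_k$ on $\mathcal F$, extended to the plane by the symmetries above.

\textbf{Theorem 3.} \emph{There is a $\delta>0$, independent of the theory, such that for all $\Lambda>0$ and all Euclidean $z\ne0,1$,}
\begin{equation}\label{eq:uniform}
\frac{|g(z)-g_k(z)|}{\max\{1,|z|^{2\Delta},|\frac{z}{1-z}|^{2\Delta}\}}\le
\begin{cases}g_cM^2\,6^{-\Lambda},&k=1,\\ g_cM^3\,10^{-\Lambda},&k=2.\end{cases}
\end{equation}

The denominator is the largest of the three identity contributions. The estimate therefore stays uniform up to the singularity at $z=1$.

The same exponents hold for any four bosonic primaries, with or without spin (Sec.~D). This covers $\langle\sigma\sigma\epsilon\epsilon\rangle$ and every tensor structure of $\langle\sigma\sigma T_{\mu\nu}T_{\rho\eta}\rangle$, given the data below $\Lambda$ in each channel.

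Analytic continuation often amplifies input errors exponentially, but this does not happen for $G_1$. Write $G_1=\sum_{E_n<\Lambda}c_nW_n$ at a point of $\mathcal F$. For $\delta\le0.08$ and $\Lambda\ge2$, we show in Sec.~E that
\begin{equation}\label{eq:stable}
|W_n|\le C(\beta)\,M\log\Lambda .
\end{equation}
At fixed $\delta$, errors in the $c_n$ are thus amplified at most logarithmically in the cutoff.

\emph{Summary and discussion.--}We have shown that the low-lying states of a CFT determine its four-point correlators exponentially more accurately than the OPE convergence bound indicates. The reconstruction uses static data of the kind that the fuzzy sphere provides, covers all Euclidean cross ratios, and carries a rigorous truncation bound. On the line, its limiting exponent is optimal among collinear solutions.

Our bounds concern the omitted states. Finite-size errors in the retained energies and matrix elements must be estimated separately, and we have not produced a new numerical value of an Ising correlator. We have proved stability only for $G_1$, and we do not claim that the exponents away from the line are optimal. Finding the optimal exponent at $z=e^{i\pi/3}$ is a natural next step. Another is to apply Eq.~\eqref{eq:main} to the data of Refs.~\cite{FFK,Chang}, including at the complex values of $\bm s$ that describe real-time correlators, where Theorem 1 also holds.

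\clearpage
\onecolumngrid
\begin{center}\textbf{Supplementary material}\end{center}

Here we prove the statements of the main text, starting from some elementary facts. For $s=x+i\alpha\in S$,
\begin{equation}\label{eq:re}
\re\tilde s=\log\frac{\cosh(x/2)+\cos(\alpha/2)}{\cosh(x/2)-\cos(\alpha/2)}\le\ell(|\alpha|),\qquad
\ell(\gamma)\equiv2\log\cot\frac\gamma4 ,
\end{equation}
and we set $\ell(\gamma)=0$ for $\gamma\ge\pi$. The left side decreases with $|\alpha|$. At $x=\delta$ it exceeds $\delta$ exactly when $|\alpha|<a$. As $x\to0$ with $\alpha\neq0$, we have $\tilde s\to\ell(|\alpha|)-i\pi\operatorname{sgn}\alpha$. From $\ell'=-1/\sin(\gamma/2)$, $\sinh(\ell/2)=\cot(\gamma/2)$ and $\sinh(s/2)\sinh(\tilde s/2)=1$ we obtain
\begin{equation}\label{eq:ell}
\pi-\gamma\le\ell(\gamma)\le\pi\log\frac\pi\gamma,\qquad\widetilde{\ell(\gamma)}=\ell(\pi-\gamma)\qquad(0<\gamma<\pi).
\end{equation}

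Let $K_x(\alpha)=x/[\pi(x^2+\alpha^2)]$, and let $\mathcal P[\lambda](x+iy)=\int K_x(y-\alpha)\lambda(\alpha)d\alpha$ be the Poisson integral. For $\lambda\ge0$, the product $x\,\mathcal P[\lambda](x)$ is nondecreasing in $x$. If $0\le\lambda(\alpha)\le\ell(\varphi+|\alpha|)$, then $\lambda(\alpha)\le\ell(|\alpha\pm\varphi|)$. Together with $K_x(\alpha)\le1/(2\pi|\alpha|)$, this gives
\begin{equation}\label{eq:edge}
\mathcal P[\lambda]\big(x\pm i(\pi-\varphi)\big)\le\frac1{2\pi}\int_{-\pi}^\pi\frac{\ell(|\gamma|)}{\pi-\gamma}d\gamma
=\int_0^\pi\frac{\ell(\gamma)\,d\gamma}{\pi^2-\gamma^2}\le\int_0^1\frac{-\log y}{1-y^2}dy=\frac{\pi^2}8 .
\end{equation}

\section{A. Error bound}

We prove Theorem 1 by induction on $k$. Let $R=G-G_0$. Crossing and $\tilde\delta>\beta_0$ give $G(\delta,\delta)=MG(\tilde\delta,\tilde\delta)\le Mg_c$. For $\re s_i\ge\delta$ it follows that
\begin{equation}\label{eq:tail}
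|R(\bm s)|\le\sum_{E_n\ge\Lambda}c_ne^{-(\delta+\kappa_0^\delta(\bm s))E_n}\le g_cMe^{-\Lambda\kappa_0^\delta(\bm s)},
\end{equation}
which is the case $k=0$.

For $t\in I$, the entries of $\bm s_t^\times$ have real parts in $(\delta,\tilde\delta]$. The recursion is therefore well defined, and $0\le\kappa_k^\delta(\bm s_t^\times)\le(k+1)\tilde\delta$. The function $\re p_k(\zeta)-\kappa_0^\delta(\bm s)\re\zeta$ is the Poisson integral of these bounded data. Hence it is bounded, and for almost every $t$,
\begin{equation}\label{eq:bv}
\re p_k(it)=\kappa_k^\delta(\bm s_t^\times)\quad(t\in I),\qquad\re p_k(it)=0\quad(t\notin I).
\end{equation}
Since $\kappa_0^\delta(\bm s(\zeta))=\kappa_0^\delta(\bm s)\re\zeta$, Eq.~\eqref{eq:tail} shows that $e^{\Lambda p_k(\zeta)}R(\bm s(\zeta))$ is bounded and holomorphic for $\re\zeta>0$. Such a function is the Poisson integral of its boundary values~\cite{Garnett}. At $\zeta=1$ this says
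\begin{equation}
R(\bm s)=\int_{\mathbb R}d\mu\,e^{\Lambda[p_k(it)-p_k(1)]}R(\bm s_t).
\end{equation}
On $I$ we insert $R(\bm s_t)=\chi(\bm s_t)G(\bm s_t^\times)-G_0(\bm s_t)$. Comparing with Eq.~\eqref{eq:main}, we find
\begin{equation}
(G-G_{k+1})(\bm s)=\int_Id\mu\,e^{\Lambda[p_k(it)-p_k(1)]}\chi(\bm s_t)(G-G_k)(\bm s_t^\times)
+\int_{\mathbb R\setminus I}d\mu\,e^{\Lambda[p_k(it)-p_k(1)]}R(\bm s_t).
\end{equation}
We have $|\chi(\bm s_t)|\le M$, because $|\sinh(s/2)|\ge\sinh(\re s/2)$. By Eq.~\eqref{eq:bv} and the induction hypothesis, the first integrand is at most $g_cM^{k+2}e^{-\Lambda\kappa_{k+1}^\delta(\bm s)}$ in modulus. By Eq.~\eqref{eq:tail}, the second is at most $g_cMe^{-\Lambda\kappa_{k+1}^\delta(\bm s)}$. Since $\mu$ has total mass one and $M>1$, the theorem follows.

Next we remove the regulator. At $\delta=0$ the recursion uses $a=\pi$ and the boundary values of $\tilde s$, and omits the at most two values of $t$ at which an entry of $\bm s_t$ vanishes. We claim that
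\begin{equation}\label{eq:lsc}
\liminf_{\delta\to0,\ \bm s'\to\bm s}\kappa_k^\delta(\bm s')\ge\kappa_k(\bm s).
\end{equation}
This is clear for $k=0$. Any $t$ that is not omitted and lies in the open interval $I$ for $(0,\bm s)$ also lies in the interval for all nearby $(\delta,\bm s')$. The signs of the imaginary parts are locally constant, so the crossed points converge. Fatou's lemma then gives the induction step. A similar induction gives $\kappa_{k+1}\ge\kappa_k$.

\section{B. Convergence exponents}

\emph{Collinear points.} We have $\kappa_1^\delta(\beta,\beta)=\beta-\delta+U(\beta)$. Here $U\ge0$ is the bounded harmonic function on $\re s>\delta$ with boundary values $\re\tilde s-\delta$ for $|\im s|<a$, and zero elsewhere. On the half-strip $\re s>\delta$, $|\im s|<\pi$, the function $\re\tilde s-\delta$ is bounded and harmonic. It is at most $U$ on the base and equals $-\delta$ on the two edges. The maximum principle gives
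\begin{equation}\label{eq:U}
U(\beta)\ge\tilde\beta-\delta,\qquad\kappa_1^\delta(\beta,\beta)\ge\beta+\tilde\beta-2\delta .
\end{equation}
For $\delta=4\Delta/\Lambda$ we have $Me^{\Lambda\delta}\le(2/\delta)^{4\Delta}e^{4\Delta}=(e\Lambda/2\Delta)^{4\Delta}$. Theorem 1 now yields Eqs.~\eqref{eq:line} and \eqref{eq:eps}.

\emph{First iteration.} Take $\delta=0$, $\bm s=(\beta-i\varphi,\beta+i\varphi)$ and $\alpha=\beta t$. Then $\bm s_t=(i(\alpha-\varphi),i(\alpha+\varphi))$, the interval $I$ is $|\alpha|<\pi-\varphi$, and $\kappa_0(\bm s_t^\times)=\ell(\varphi+|\alpha|)$. Thus $\kappa_1=\beta+q$, with
\begin{equation}\label{eq:q2}
q(\beta,\varphi)=\int K_\beta(\alpha)\,\ell(\varphi+|\alpha|)\,d\alpha .
\end{equation}
Integration by parts gives Eq.~\eqref{eq:q}. Equation~\eqref{eq:re} implies $U(\beta)\le q(\beta-\delta,0)$, so letting $\delta\to0$ in Eq.~\eqref{eq:U} gives
\begin{equation}\label{eq:qline}
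q(\beta,0)\ge\tilde\beta .
\end{equation}
At $\beta_0=1.7627\ldots$ we can do better. Put $y=\beta_0/\pi\approx0.5611$. We use $1/\sin(\alpha/2)\ge2/\alpha+\alpha/12$ and the alternating series $\int_0^{1/y}\arctan(x)\,dx/x=\frac\pi2\log\frac1y+y-\frac{y^3}{9}+\cdots$ to get
\begin{equation}
q(\beta_0,0)\ge\frac4\pi\Big(\frac\pi2\log\frac1y+y-\frac{y^3}9\Big)+\frac\pi{12}\Big[(1+y^2)\arctan\frac1y-y\Big]>1.84+0.21 .
\end{equation}
Hence $\kappa_1(\beta_0,\beta_0)>3.81>\log45$.

\emph{Second iteration.} For a real pair $0<x\le y$, in either order, the boundary points are $ixt$ and $iyt$, and the crossed point has $\kappa_0=\ell(y|t|)$. By Eq.~\eqref{eq:qline},
\begin{equation}
\kappa_1(x,y)=x+q(y,0)\ge x+\tilde y .
\end{equation}
Now return to the Euclidean point. For $|\alpha|<\varphi$, the entries of $\bm s_t$ have imaginary parts of opposite signs. After the shift by $\pm i\pi$, the crossed point is the real pair $x=\ell(\varphi+|\alpha|)$, $y=\ell(\varphi-|\alpha|)$. Equation~\eqref{eq:ell} then gives
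\begin{equation}
\kappa_1(\bm s_t^\times)\ge\ell(\varphi+|\alpha|)+\ell(\pi-\varphi+|\alpha|).
\end{equation}
For $\varphi<|\alpha|<\pi-\varphi$ the second term vanishes, and the inequality follows from $\kappa_1\ge\kappa_0$. Integrating against $K_\beta$ proves the first inequality in Eq.~\eqref{eq:k2}.

\emph{Uniform bounds.} Let $x_+=\max(x,0)$ and
\begin{equation}
J(\beta)=\int K_\beta(\alpha)(\pi-2|\alpha|)_+\,d\alpha=2\arctan\frac\pi{2\beta}-\frac{2\beta}\pi\log\Big(1+\frac{\pi^2}{4\beta^2}\Big).
\end{equation}
We have $\ell(\gamma)\ge(\pi-\gamma)_+$ and $(\pi-\varphi-|\alpha|)_++(\varphi-|\alpha|)_+\ge(\pi-2|\alpha|)_+$. For $\varphi\le\pi/2$ it follows that
\begin{equation}
q(\beta,\varphi)\ge\tfrac12J(\beta),\qquad q(\beta,\varphi)+q(\beta,\pi-\varphi)\ge J(\beta).
\end{equation}
At $\beta_1=1.3169\ldots$ we have $J(\beta_1)>1.746-0.742>1$. Since $\beta J(\beta)$ is nondecreasing, $J(\beta)>\beta_1/\beta$ on $\mathcal F$. Both $\beta+\beta_1/(2\beta)$ and $\beta+\beta_1/\beta$ increase for $\beta\ge\beta_1$. Therefore, on all of $\mathcal F$,
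\begin{equation}
\kappa_1>\beta_1+\tfrac12>\log6,\qquad\kappa_2>\beta_1+1>\log10 .
\end{equation}
The part of $\mathcal F$ with $\beta\le3$ is compact. By Eq.~\eqref{eq:lsc}, $\kappa_1^\delta>\log6$ and $\kappa_2^\delta>\log10$ hold throughout this part for all sufficiently small $\delta$. For $\beta>3$ they follow from $\kappa_k^\delta\ge\beta-\delta$. Finally, mapping any $z$ into $\mathcal F$ multiplies both $g$ and $g_k$ by one of the factors $1$, $|z|^{2\Delta}$, $|z/(1-z)|^{2\Delta}$. This proves Theorem 3.

\section{C. Optimality on the line}

\emph{The limiting exponent.} Write $\kappa_k(s)=\kappa_k(s,s)$ for $\re s>0$. The recursion becomes
\begin{equation}
\kappa_{k+1}(s)=\re s+\int_{-\pi}^\pi K_{\re s}(\im s-\alpha)\,\kappa_k\big(\ell(|\alpha|)-i\pi\operatorname{sgn}\alpha\big)\,d\alpha .
\end{equation}
Let $d_k=\kappa_{k+1}-\kappa_k\ge0$, and let $D_k$ be its supremum on the lines $\im s=\pm\pi$. Equation~\eqref{eq:edge} gives $D_0\le\pi^2/8$, and the recursion gives $d_{k+1}\le D_k$ everywhere. Seen from those lines, $(-\pi,\pi)$ has Poisson measure at most $1/2$, so $D_{k+1}\le D_k/2$. Summing the geometric series, we find that $\kappa_k$ converges to a harmonic function $\kappa_*$, with $\kappa_*-\kappa_k\le\pi^2/2^{k+1}$ for $k\ge1$. The limit satisfies
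\begin{equation}
\kappa_*=\re p_*,\qquad p_*(s)=s+\frac1\pi\int_{-\pi}^\pi\frac{w(\alpha)\,d\alpha}{s-i\alpha},\qquad
w(\alpha)=\kappa_*\big(\ell(|\alpha|)-i\pi\operatorname{sgn}\alpha\big).
\end{equation}
Here $w$ is even, nonnegative, continuous for $0<|\alpha|<\pi$, and equal to $\ell(|\alpha|)+O(1)$.

We claim that $p_*(s)=p_*(\tilde s)$ on $S$. By the definition of $w$, the harmonic function $\kappa_*(s)-\kappa_*(\tilde s)$ tends to zero on the base of $S$, except possibly at $0$ and $\pm i\pi$. The involution exchanges the base with the two edges, so it tends to zero on the edges too. To see that it is bounded, extend $w$ by zero. Then $w(\alpha)-\log(1+\alpha^{-2})$ is bounded, so $\mathcal P[w]=2\log|1+1/s|+O(1)=\re\tilde s+O(1)$ on $S$. Thus $\kappa_*=\re s+\re\tilde s+O(1)$, and the difference is bounded. By the maximum principle it vanishes. The claim follows because $p_*$ is real on the real axis.

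\emph{A perturbation with no light states.} Put $y=e^{-s/2}$, so that $\tilde y=(1-y)/(1+y)$, and define
\begin{equation}
m(s)=e^{-2\Delta s}(3+2y+y^2)^{-4\Delta},\qquad f_\Lambda(s)=\frac{m(s)\,e^{-\Lambda p_*(s)}}{(1+p_*(s))^2}.
\end{equation}
The zeros of $3+2y+y^2$ have modulus $\sqrt3$, so $m$ is bounded and holomorphic for $\re s>0$. The identity
\begin{equation}
\frac{\tilde y}{3+2\tilde y+\tilde y^2}=\sinh\frac s2\cdot\frac{y}{3+2y+y^2}
\end{equation}
shows that $m$ obeys Eq.~\eqref{eq:1d}, and hence so does $f_\Lambda$. We have $\re(p_*-s)\ge0$ and $|1+p_*|\ge1$, and $p_*-s$ is bounded for $|s|\ge2\pi$. Therefore $|e^{\Lambda s}f_\Lambda(s)|\le C_0/(1+|s|^2)$, with $C_0$ independent of $\Lambda$. The inverse Laplace transform $\omega_\Lambda(E)$ of $f_\Lambda$ is real. Moving the inversion contour to $\re s\to\infty$ shows that $\omega_\Lambda=0$ for $E<\Lambda$. Moving it to $\re s\to0$ shows that $|\omega_\Lambda|\le C_0/2$.

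\emph{A positive background.} With $z=4\rho/(1+\rho)^2$ and $\rho=e^{-\beta}$, let
\begin{equation}
Z_0=\frac1{2\Delta}\int_0^{2\Delta}db\,\big[(1-z)^{b-2\Delta}+z^b(1-z)^{-2\Delta}\big].
\end{equation}
The product $z^{-2\Delta}Z_0$ is symmetric under $z\to1-z$, which is Eq.~\eqref{eq:1d}. In terms of $\rho$, the bracket is
\begin{equation}
\Big(\frac{1+\rho}{1-\rho}\Big)^{4\Delta-2b}+(4\rho)^b\,(1-\rho)^{-2b}\Big(\frac{1+\rho}{1-\rho}\Big)^{4\Delta-2b}.
\end{equation}
All its expansion coefficients are nonnegative, and the first term supplies unit mass at $E=0$. Since $\Delta\ge1/2$, one of the exponents $2b$ and $4\Delta-2b$ is at least $1$. The series multiplying $(4\rho)^b$ is then $(1-\rho)^{-1}$ times a series with nonnegative coefficients and constant term $1$, so all its coefficients are at least $1$. The range of $b$ contains $[0,1]$. Hence the measure of $Z_0$ dominates $dE/(2\Delta)$ on $(0,\infty)$.

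It follows that $Z_\pm=Z_0\pm f_\Lambda/(C_0\Delta)$ are collinear solutions. They agree below $\Lambda$, and $Z_\pm(\beta_0)\le Z_0(\beta_0)+1/\Delta$. Their difference at real $\beta$ is $2m(\beta)e^{-\Lambda\kappa_*(\beta)}/[C_0\Delta(1+\kappa_*(\beta))^2]$. This proves Theorem 2.

\section{D. Mixed and spinning correlators}

Place four bosonic primaries in a plane, and take components $O_i$ of definite helicity $m_i$ about its normal. Put $\eta_i=(\Delta_i+m_i)/2$ and $\bar\eta_i=(\Delta_i-m_i)/2$. Radial quantization gives
\begin{equation}
G_{1234}(\bm s)\equiv\rho^{\eta_1+\eta_2}\bar\rho^{\,\bar\eta_1+\bar\eta_2}\langle O_4(-1)O_3(1)O_2(\rho)O_1(-\rho)\rangle=\sum_nc_ne^{-h_ns_1-\bar h_ns_2},
\end{equation}
with $h_n,\bar h_n\ge0$ by the unitarity bounds. The $c_n$ need not be positive, but three properties remain.

(i) The sum $\sum_n|c_n|e^{-\delta E_n}$ is finite. Indeed, take $\rho=e^{-\delta}$ and quantize on the sphere of radius $e^{-\delta/2}$. By Cauchy--Schwarz, the sum is bounded by a constant times the product of the norms of two states, each created by a pair of separated operators away from the sphere. These norms are finite~\cite{PRER}.

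(ii) On $S\times S$ we have $G_{1234}(\bm s)=\chi_{1234}(\bm s)G_{3214}(\tilde s_1,\tilde s_2)$. This follows from the M\"obius map sending $(-\rho,\rho,1,-1)$ to $(1,\tilde\rho,-\tilde\rho,-1)$, where $\tilde\rho=e^{-\tilde s_1}$. The map extends to a conformal map of 3D space and multiplies each helicity component by powers of its derivative and of the conjugate derivative. Thus $\chi_{1234}$ is a constant times a product of powers of $\rho$, $1\pm\rho$, $\tilde\rho$, $1\pm\tilde\rho$ and their barred counterparts. None of these vanishes on $S$, so $\chi_{1234}$ is bounded on the compact set $\re s_i=\delta$, $|\im s_i|\le a$.

(iii) The shift by $\pm(i\pi,-i\pi)$ exchanges the points $\rho$ and $-\rho$. It turns $G_{1234}$ into $\pm G_{2134}$, level by level.

We apply Eq.~\eqref{eq:main} to all orderings together, using on the right the ordering and prefactor dictated by (ii) and (iii). In Sec.~A, positivity served only to bound the sum in (i). The proof therefore gives $|G-G_k|\le C_1C_2^ke^{-\Lambda\kappa_k^\delta}$ for every ordering. Here $C_1$ is the largest of the sums in (i), and $C_2\ge1$ bounds all the factors in (ii). Any configuration is brought into $\mathcal F$ or its mirror image by relabeling the operators, so the exponents of Table~\ref{tab} are unchanged.

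\section{E. Stability of the first iteration}

Fix a point of $\mathcal F$ and $\delta\le0.08$, so that $b\equiv\beta-\delta>\pi^2/8$. Use the variable $\xi=b\zeta$, for which $s_{1,2}=\delta+\xi\mp i\varphi$, and write $p(\xi)=p_0(\xi/b)$. Then $\re p=\re\xi+u(\xi)$ with $u=\mathcal P[\lambda]$. By Eq.~\eqref{eq:re}, $\lambda$ is even, nonincreasing in $|\alpha|$, and obeys $0\le\lambda(\alpha)\le\ell(\varphi+|\alpha|)$. With $e_n(\bm s)=e^{-h_ns_1-\bar h_ns_2}$, the weights are
\begin{equation}
W_n=e_n(\bm s)+\frac1{i\pi}\int_{-i(a-\varphi)}^{i(a-\varphi)}\frac{b\,d\xi}{b^2-\xi^2}\,e^{\Lambda[p(\xi)-p(b)]}\,v_n(\xi),
\end{equation}
where $v_n(\xi)$ is $\chi(\bm s')e_n(\bm s'^\times)-e_n(\bm s')$ at $\bm s'=\bm s(\xi/b)$. The function $v_n$ is holomorphic and bounded by $M+1$ for $\re\xi\ge0$, $|\im\xi|<\pi-\varphi$. We may therefore deform the contour to the rest of the boundary of the rectangle $0\le\re\xi\le b-1/\Lambda$, $|\im\xi|\le\pi-\varphi$.

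Put $Q=u(b)$, so that $p(b)=b+Q$. Equation~\eqref{eq:ell} gives $Q\le2\pi/b$. A convolution of even functions that decrease away from the origin is largest at the origin, and $xu(x)$ is nondecreasing. Hence
\begin{equation}
u(x+iy)\le u(x)\le bQ/x\qquad(0<x\le b).
\end{equation}
On the remaining parts of the left side of the rectangle, $\re p=0$. On the right side, the last inequality gives $\Lambda[\re p-p(b)]\le Q/(b-1/2)$. On the top and bottom, Eq.~\eqref{eq:edge} also gives $u\le b$. There $x+u\le Q+b$ if $x\le Q$, and $x+u\le x+bQ/x\le b+Q$ if $Q\le x\le b$.

The exponential is thus bounded by an absolute constant on the whole deformed contour. The remaining kernel is at most $1/(\pi|b-\xi|)$ in modulus, and its integral along the contour is at most $C(\beta)\log\Lambda$ for $\Lambda\ge2$. This proves Eq.~\eqref{eq:stable}.

\end{document}
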